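\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fgmod}{mod}
\DeclareMathOperator{\pd}{pd}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
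\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{\textsc{Mutation and Flops via Double Covers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to\Spec R$ be a crepant terminal model of a complete local Gorenstein $3$-fold, with fibres of dimension at most one. Wemyss proved that a set of curves in $X$ flops precisely when a factor of Van den Bergh's algebra is finite dimensional, that mutation then produces the algebra of the flop, and that the mutation functor is inverse to the Bridgeland--Chen functor. We give a short and direct proof of these theorems. It rests on the fact that, over a double point, taking the syzygy of a Cohen--Macaulay module is the same as applying the covering involution. The existence of the flop and the Bridgeland--Chen equivalence come out of the argument, which also describes mutation at curves that do not flop.
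\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
Minimal models of a $3$-fold are joined by flops, but carrying out even one flop in coordinates can be laborious. When the fibres over the base have dimension at most one, the Homological Minimal Model Programme of Wemyss \cite{W} replaces this computation by algebra. It stands on two theorems. The first reads off from a noncommutative ring which curves can be flopped. The second identifies flopping with mutation, both for modules and for functors.

The proof of the first theorem in \cite{W} passes through noncommutative deformation theory. The second is proved initially for a single curve on a minimal model, using maximal modification algebras. This case, together with the finiteness and connectedness of minimal models, yields a classification of the maximal modifying generators. The general case is deduced from that classification by Bongartz completion and an argument with singularity categories. Lastly, the two functors are compared using the Bridgeland--Chen theorem and a rigidity result for Fourier--Mukai equivalences.

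This paper proves both theorems without any of these tools. Apart from general scheme theory and duality, the inputs are Van den Bergh's tilting bundle, which is needed to state the results, and Reid's theorem that the singularities involved are double points.

\subsection{Overview of the Proof}\label{overview}
Let $R$ be a complete local normal Gorenstein ring of dimension three. Let $f\colon X\to\Spec R$ be projective, birational and crepant, with fibres of dimension at most one, where $X$ is Gorenstein and terminal. We do not assume that $X$ is $\QQ$-factorial, or that $R$ is isolated. Van den Bergh \cite{VdB} constructs a tilting bundle $\cV_X$, whose non-trivial summands correspond to the curves $C_1,\dots,C_n$ above the origin. With $N:=H^0(\cV_X)$ and $\Lambda:=\End_X(\cV_X)\cong\End_R(N)$, it gives an equivalence
\[
\Psi_X:=\RHom_X(\cV_X,-)\colon\Db(\coh X)\to\Db(\fgmod\Lambda).
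\]
Fix a non-empty subset $I\subseteq\{1,\dots,n\}$, and let $g\colon X\to Y$ contract the $C_i$ with $i\in I$.

\medskip
\textbf{Step 1: Contractions.} Let $\Lambda_I$ be the factor of $\Lambda$ by the idempotents of all the summands not indexed by $I$. The first result is \cite[1.1]{W}. As there, neither crepancy nor the restrictions on singularities are needed.

\begin{thm}[={\ref{contraction}}]\label{intro contraction}
The morphism $g$ contracts no divisor if and only if $\dim_\CC\Lambda_I<\infty$.
\end{thm}

We prove this by computing the support of $\Lambda_I$. When $I$ consists of all the curves, the support formula is due to Donovan--Wemyss \cite{DW}, and Tomonaga \cite{T} has recently given a version for partial contractions. We claim no novelty for the formula, whose proof here takes two short paragraphs.

\medskip
\textbf{Step 2: Mutation and Flops.} Mutation at $I$, recalled in \S\ref{mutation section}, gives a module $\nu_IN$, an algebra $\nu_I\Lambda:=\End_R(\nu_IN)$, and an equivalence $\Phi_I\colon\Db(\fgmod\Lambda)\to\Db(\fgmod\nu_I\Lambda)$. The following is the main result.

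\begin{thm}[={\ref{main}}]\label{intro main}
There is a morphism $g^+\colon X^+\to Y$, with $X^+\to\Spec R$ satisfying the same hypotheses as $f$, such that the following hold.
\begin{enumerate}
\item If $\dim_\CC\Lambda_I<\infty$, then $g^+$ is the flop of $g$.
\item $\nu_IN\cong H^0(\cV_{X^+})$, and hence $\nu_I\Lambda\cong\End_{X^+}(\cV_{X^+})$.
\item Let $p$ and $q$ be the projections from $X\times_YX^+$ to $X$ and $X^+$. Then $\sF:=\bR p_*\circ\bL q^*$ is an equivalence $\Db(\coh X^+)\to\Db(\coh X)$, and
\[
\Phi_I\cong\Psi_{X^+}\circ\sF^{-1}\circ\Psi_X^{-1}.
\]
\end{enumerate}
\end{thm}

When the curves flop, $\sF$ is the Bridgeland--Chen functor \cite{B,C}. So \ref{intro main} contains \cite[4.2]{W}, and with it parts (2) and (3) of \cite[1.2]{W}. The proof has three parts.

First, the exchange sequences lift to sequences of vector bundles on $X$, so that $\nu_IN=H^0(\cT)$ for a second tilting bundle $\cT$. This way of viewing mutation is familiar from work of Hara \cite{H} and Hara--Hirano \cite[\S2]{HH}.

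Second, we push these sequences down to $Y$. There the middle terms become locally free, so mutation is locally just a syzygy. But $Y$ is formally a double cover of a smooth space, and by an observation of Kn\"orrer \cite{Kn} the syzygy is the pullback along the covering involution. Blowing up the syzygy thus gives a space $X^+$ which, formally over $Y$, is a copy of $X$ together with its bundles. That the involution produces the flop is due to Koll\'ar \cite{Ko}. For $Y=\Spec R$ and $g$ small, Van den Bergh \cite[\S4]{VdB} used it to match the bundles on the two sides, by way of their determinants. In that case the description of the flop as the blowup of a syzygy was conjectured by Curto--Morrison \cite{CM} and proved by Gustavsen--Ile \cite{GI}. What is added here is that the construction works over any partial contraction $Y$, small or not, and there computes mutation.

Third, we check that $\sF(\cV_{X^+})\cong\cT$, and the isomorphism of functors follows formally. The closest earlier result is due to Bodzenta--Bondal \cite{BB}, who show that for a flop $\sF$ is inverse to Van den Bergh's equivalence. They evaluate $\sF$ on the dual of $\cV_{X^+}$, using a vanishing theorem for the first derived pullback, proved by embedding $Y$ as a divisor. We evaluate on $\cV_{X^+}$ itself. As this is a subbundle of a trivial bundle, the answer is automatically torsion-free, and no derived pullback has to be computed.

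\medskip
\textbf{Step 3: Single Curves.} It remains to decide when mutation changes $N$.

\begin{thm}[={\ref{single}}]\label{intro single}
Let $I=\{i\}$. If $C_i$ flops, then $\nu_iN\ncong N$. The converse holds if $X$ is $\QQ$-factorial, or if $\pd_\Lambda\Lambda_i<\infty$.
\end{thm}

This is \cite[1.2(1)]{W}, with the hypotheses under which it is proved in \cite[4.6, 4.20]{W}. Some such hypothesis is necessary; see \cite[4.21]{W} and \ref{example} below.

\subsection{Generalities}
In \ref{intro main}(2)(3), the assumptions that $X$ is terminal and three-dimensional serve only to ensure that $Y$ has hypersurface singularities of multiplicity at most two. The same proof applies, for example, to partial crepant resolutions of Kleinian singularities. We do not revisit the applications in \cite{W} to GIT and to the Auslander--McKay correspondence, nor the deformation-theoretic meaning of $\Lambda_I$. No result of \cite{W} is used below.

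\subsection{Notation and Conventions}
We work over $\CC$, and $R$ is the completion of a finitely generated $\CC$-algebra at a maximal ideal. The conventions for modules are those of \cite{W}, so $\Hom(M,M')$ is a left $\End(M)$-module and a right $\End(M')$-module. We write $(-)^*$ for the dual with respect to $R$ or to the structure sheaf, $\add M$ for the summands of finite sums of copies of $M$, and CM for maximal Cohen--Macaulay. Given modules or sheaves $M_i$, we put $M_I:=\bigoplus_{i\in I}M_i$.

\section{General Preliminaries}

Everything in this section is known. We include proofs of the three lemmas, since they are short.

\subsection{General Background}
As in \cite{W}, there are two levels of generality.

\begin{setup}\label{general}
(General Setup). The ring $R$ is complete local and normal, $X$ is normal, and $f\colon X\to\Spec R$ is projective and birational, with fibres of dimension at most one and $\bR f_*\cO_X=\cO_R$. The curves in the reduced closed fibre are $C_1,\dots,C_n$.
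\end{setup}

\begin{setup}\label{crepant}
(Crepant Setup). In addition to \ref{general}, $R$ is Gorenstein of dimension three, $X$ is Gorenstein and terminal, and $f$ is crepant.
\end{setup}

On a scheme projective over a noetherian ring with fibres of dimension at most one, quasi-coherent sheaves have no cohomology in degrees two and higher. Hence $H^1$ is right exact, and
\begin{equation}\label{vanishing}
H^1(\cF)=0\ \Longrightarrow\ H^1(\cG)=0\ \text{ for every quotient $\cG$ of a direct sum of copies of $\cF$.}
\end{equation}

Let $g\colon X\to Y$ be a projective birational morphism of normal integral excellent schemes, and let $\cG$ be a coherent sheaf of rank $r$ on $Y$. Write $g^\sharp\cG$ for $g^*\cG$ modulo torsion. Write $\Bl(\cG)\to Y$ for the normalised blowup of the fractional ideal $(\bigwedge^r\cG)/\mathrm{torsion}$. Adding a free summand to $\cG$ does not change $\Bl(\cG)$. For the following, compare \cite{GI,T}.

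\begin{lemma}\label{blowup}
Let $\cM$ be a vector bundle on $X$ such that $g^*g_*\cM\to\cM$ is surjective. Then $g^\sharp g_*\cM=\cM$. If further $\det\cM$ is $g$-ample, then $X\cong\Bl(g_*\cM)$ over $Y$.
\end{lemma}
\begin{proof}
The surjection is generically bijective, so its kernel is the torsion subsheaf. It follows that the fractional ideal attached to $g_*\cM$ generates the line bundle $\det\cM$ on $X$. This gives a birational morphism $X\to\Bl(g_*\cM)$ along which $\cO(1)$ pulls back to $\det\cM$. If $\det\cM$ is $g$-ample the morphism is finite, and so it is an isomorphism by normality.
\end{proof}

\subsection{Tilting and Descent}
In the setup of \ref{general}, call a vector bundle $\cN$ \emph{projective} if $\cN^*$ is globally generated and $H^1(\cN)=0$. These are the projective objects in Bridgeland's category ${}^0\mathrm{Per}(X/R)$ \cite[3.2.6]{VdB}.

\begin{thm}[{\cite[Theorem B, 3.2.6, 3.2.8]{VdB}}]\label{VdB thm}
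In the setup of \ref{general}, the following hold.
\begin{enumerate}
\item The degrees on $C_1,\dots,C_n$ give an isomorphism $\Pic X\cong\ZZ^n$.
\item The projective bundles are the finite direct sums of indecomposable bundles $\cO_X,\cN_1,\dots,\cN_n$, where $\deg(\cN_i|_{C_j})=-\delta_{ij}$.
\item Both $\cV_X:=\cO_X\oplus\bigoplus_i\cN_i$ and $\cV_X^*$ are tilting bundles. If $\cV$ is either of them, then $\RHom_X(\cV,-)$ is an equivalence $\Db(\coh X)\to\Db(\fgmod\End_X(\cV))$, with inverse $\cV\otimes^{\bL}_{\End_X(\cV)}-$.
\end{enumerate}
\end{thm}

Note that $\det\cV_X^*$ is ample. Define $N$, $\Lambda=\End_X(\cV_X)$ and $\Psi_X$ as in \S\ref{overview}. For the rest of the paper, fix a non-empty $I\subseteq\{1,\dots,n\}$ and put
\[
\cP:=\cO_X\oplus\bigoplus_{j\notin I}\cN_j,\qquad P:=H^0(\cP),\qquad\Lambda_I:=\Lambda/[\cP],
\]
where $[\cP]$ is the ideal of morphisms that factor through $\add\cP$. The line bundle $\det\cP^*$ is globally generated. By Stein factorisation it defines
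\[
X\xrightarrow{\ g\ }Y\xrightarrow{\ h\ }\Spec R,
\]
where $Y$ is normal and projective over $R$, $g_*\cO_X=\cO_Y$, and $g$ contracts $C_i$ exactly when $i\in I$. For the second part of the next lemma, compare \cite[4.6]{KIWY}.

\begin{lemma}\label{descent}
In the setup of \ref{general}, the following hold.
\begin{enumerate}
\item For $\cF\in\coh X$, we have $H^1(X,\cF)=0$ if and only if both $R^1g_*\cF=0$ and $H^1(Y,g_*\cF)=0$. In particular $\bR g_*\cO_X=\cO_Y$, and $h$ satisfies \ref{general}.
\item $g^*\cV_Y\cong\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The fibres of $h$ have dimension at most one, so the Leray spectral sequence gives
\[
0\to H^1(Y,g_*\cF)\to H^1(X,\cF)\to H^0(Y,R^1g_*\cF)\to0.
\]
The support of $R^1g_*\cF$ meets the closed fibre of $h$ at most in the points $g(C_i)$ with $i\in I$. It is therefore finite over $R$, hence affine, and so $R^1g_*\cF$ vanishes if its global sections do.\\
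(2) As $g$ has connected fibres, the curves in the closed fibre of $h$ are the $g(C_j)$ with $j\notin I$, and these are distinct. Consider the summand of $\cV_Y$ corresponding to $g(C_j)$. By (1) and the projection formula, its pullback is projective and has the same endomorphism ring, so is indecomposable. The pullback has negative degree on $C_j$, so it is $\cN_j$.
\end{proof}

The following is the argument of \cite[3.2.9, 3.2.10]{VdB}.

\begin{lemma}\label{duality}
In the setup of \ref{crepant}, $Y$ is Gorenstein and $g$ is crepant. Further:
\begin{enumerate}
\item If $\cE$ is a vector bundle on $X$ with $H^1(\cE)=0=H^1(\cE^*)$, then $g_*\cE$ is CM, with dual $g_*(\cE^*)$. The same holds with $f$ in place of $g$.
\item If $\cE$ is a tilting bundle with $\cO_X$ as a summand, then $\End_X(\cE)=\End_R(H^0(\cE))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Crepancy means that $f^!\cO_R\cong\cO_X$. By \ref{descent}(1) and Grothendieck duality,
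\[
\bR\mathcal{H}om_Y(g_*\cE,h^!\cO_R)\cong g_*(\cE^*).
\]
Taking $\cE=\cO_X$ gives $h^!\cO_R\cong\cO_Y$, so $Y$ is Gorenstein and $g$ is crepant. The display then proves (1) for $g$, and $f$ is the special case in which all curves are contracted.\\
(2) Both sides are reflexive $R$-modules, by (1) applied to $\cE^*\otimes\cE$ and to $\cE$. They agree in codimension one, where $f$ is an isomorphism.
\end{proof}

\subsection{Mutation}\label{mutation section}
We recall the definitions from \cite[\S6]{IW}, in the setup of \ref{crepant}. For $i\in I$, let $b_i\colon U_i^*\to N_i^*$ be a minimal right $(\add P^*)$-approximation, where $N_i:=H^0(\cN_i)$. This means that $U_i\in\add P$, that every morphism $P^*\to N_i^*$ factors through $b_i$, and that every endomorphism $\phi$ with $b_i\circ\phi=b_i$ is invertible. Set $J_i:=\Ker b_i$, and
\[
\nu_IN:=P\oplus J_I^*,\qquad\Gamma:=\nu_I\Lambda:=\End_R(\nu_IN).
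\]
The duals of the $b_i$ define the $\Lambda$-module
\[
T_I:=\Hom_R(N,P)\oplus\Cok\bigl(\Hom_R(N,N_I)\to\Hom_R(N,U_I)\bigr).
\]
It is a $\Lambda$-$\Gamma$-subbimodule of $\Hom_R(N,\nu_IN)$, and is a tilting $\Lambda$-module with endomorphism ring $\Gamma$; these facts also follow from \ref{exchange} below. The \emph{mutation functor} is the equivalence $\Phi_I:=\RHom_\Lambda(T_I,-)$, whose inverse is $T_I\otimes^{\bL}_\Gamma-$.

\section{Contractions}

This section needs only the general setup. Let $E\subset X$ be the exceptional locus of $g$. By Zariski's main theorem, it is the union of the one-dimensional fibres of $g$.

\begin{thm}\label{contraction}
In the setup of \ref{general}, $\Supp_R\Lambda_I=f(E)$. Thus $\dim_\CC\Lambda_I<\infty$ if and only if $E=\bigcup_{i\in I}C_i$. When $\dim R=3$, this holds if and only if $g$ contracts no divisor.
\end{thm}
\begin{proof}
Put $\cE:=\Psi_X^{-1}(\Lambda_I)$. The idempotent of $\cP$ annihilates $\Lambda_I$, so by \ref{descent}(2)
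\[
\RHom_Y(\cV_Y,\bR g_*\cE)=\RHom_X(\cP,\cE)=0.
\]
As $\cV_Y$ is tilting, $\bR g_*\cE=0$. Hence $\cE$ is supported on $E$, and $\Lambda_I=\RHom_X(\cV_X,\cE)$ is supported on $f(E)$.

Conversely, suppose that $(\Lambda_I)_\p=0$. After base change to $R_\p$, the identity of $\cV_X$ factors through $\add g^*\cV_Y$. So on any curve over $\p$ contracted by $g$, the bundle $\cV_X$ is a summand of a trivial bundle, and has degree zero. Since $\det\cV_X^*$ is ample there is no such curve, that is, $\p\notin f(E)$.

Thus $\dim_\CC\Lambda_I<\infty$ exactly when $E$ lies in the closed fibre. If it does not, then $E$ contains a curve over a non-closed point of $Y$, and in dimension three the closure of such a curve is a divisor.
\end{proof}

\section{Mutation and Flops}

From now on we assume the crepant setup \ref{crepant}. Suppose that $g$ is small, meaning that it contracts no divisor. Recall that its \emph{flop} is the small projective morphism $g^+\colon X^+\to Y$, with $X^+$ normal, such that the transform of $-D$ is $\QQ$-Cartier and $g^+$-ample whenever $D$ is $g$-ample. The goal of this section is the following.

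\begin{thm}\label{main}
There is a morphism $g^+\colon X^+\to Y$, with $X^+\to\Spec R$ satisfying \ref{crepant}, such that the following hold.
\begin{enumerate}
\item If $\dim_\CC\Lambda_I<\infty$, then $g^+$ is the flop of $g$.
\item $\nu_IN\cong H^0(\cV_{X^+})$, and $\nu_I\Lambda\cong\End_{X^+}(\cV_{X^+})$.
\item With $p,q$ the projections from $X\times_YX^+$, the functor $\sF=\bR p_*\circ\bL q^*$ is an equivalence $\Db(\coh X^+)\to\Db(\coh X)$, and $\Phi_I\cong\Psi_{X^+}\circ\sF^{-1}\circ\Psi_X^{-1}$.
\end{enumerate}
\end{thm}

\subsection{The Exchange Sequence}
By \ref{duality}, taking global sections is an equivalence $\add\cV_X^*\to\add N^*$. So $b_i$ lifts to a minimal right $(\add\cP^*)$-approximation $\cU_i^*\to\cN_i^*$. This is surjective, because $\cN_i^*$ is globally generated and $\cO_X\in\add\cP^*$. Dualising gives an exact sequence of vector bundles
\begin{equation}\label{exchange sequence}
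0\to\cN_i\to\cU_i\to\cK_i\to0,\qquad\cU_i\in\add\cP.
\end{equation}
Set $\cT:=\cP\oplus\cK_I$.

\begin{lemma}\label{exchange}
With notation as above, the following hold.
\begin{enumerate}
\item $\cT$ is a tilting bundle, and $g^\sharp g_*\cT=\cT$.
\item $H^0(\cT)=\nu_IN$ and $\End_X(\cT)=\Gamma$, and $\Psi_X(\cT)=T_I$ as bimodules.
\item $\cK_i$ has no non-zero summand in $\add\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The approximation property and $\Ext^1_X(\cU_i,\cP)=0$ give $\Ext^1_X(\cT,\cP)=0$. As $\cT$ is a quotient of a sum of copies of $\cP$, \eqref{vanishing} gives $\Ext^1_X(\cT,\cT)=0$. By \eqref{exchange sequence}, $\cT$ generates the derived category because $\cV_X$ does. Since $\cP$ is pulled back from $Y$, \ref{blowup} applies to $\cT$.\\
(2) By left exactness $H^0(\cK_i^*)=J_i$, so \ref{duality} gives $H^0(\cK_i)=J_i^*$ and $\End_X(\cT)=\Gamma$. Applying $\Psi_X$ to \eqref{exchange sequence} shows that $\Psi_X(\cT)$ is concentrated in degree zero, and that the subbimodule $\Hom_X(\cV_X,\cT)$ of $\Hom_R(N,\nu_IN)$ is $T_I$.\\
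(3) Since $\Ext^1_X(\cP,\cN_i)=0$, such a summand lifts to $\cU_i$. This gives a non-zero idempotent $\varepsilon\in\End_X(\cU_i)$ that vanishes on $\cN_i$, and then $1-\varepsilon$ contradicts minimality.
\end{proof}

In particular $H^1(\cK_i)=0=H^1(\cK_i^*)$. So by \ref{descent}(1), pushing down the dual of \eqref{exchange sequence} gives an exact sequence
\begin{equation}\label{syzygy sequence}
0\to\cJ_i\to g_*(\cU_i^*)\to\cG_i\to0,\qquad\cJ_i:=g_*(\cK_i^*),\quad\cG_i:=g_*(\cN_i^*).
\end{equation}
The middle term is locally free by \ref{descent}(2), and $\cG_i$ is CM by \ref{duality}(1). By \ref{blowup} we have $g^\sharp\cG_i=\cN_i^*$ and $X=\Bl(\cG_I)$. We now define
\[
g^+\colon X^+:=\Bl(\cJ_I)\to Y.
\]

\subsection{The Involution}
For a closed point $y\in Y$, put $S:=\widehat\cO_{Y,y}$, and denote base change along $\Spec S\to Y$ by a hat. As $Y$ is excellent, this morphism is flat with geometrically regular fibres. So the base change commutes with direct images, with $\Bl$ and with $\sharp$. Local freeness, vanishing, being an isomorphism, and the Gorenstein, terminal and crepant conditions can all be tested after these base changes, as $y$ varies.

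Reid's theorem states that a Gorenstein canonical $3$-fold point which is not the centre of a crepant divisor is compound Du Val, and so is a hypersurface point of multiplicity at most two; see \cite{R} or \cite[\S5.3]{KM}. It applies to $y$, because every crepant divisor over $Y$ appears on the terminal model $X$, and $\dim g^{-1}(y)\leq1$. By Weierstrass preparation and completing the square,
\[
S\cong A[u]/(u^2-a),\qquad a\in A:=\CC[[x_1,x_2,x_3]].
\]
Let $\sigma$ be the involution $u\mapsto-u$. For modules or sheaves, write $M\sim M'$ if $M$ and $M'$ become isomorphic after adding free summands.

\begin{lemma}[Kn\"orrer \cite{Kn}]\label{Knorrer}
If $0\to J\to S^{\oplus m}\to M\to0$ is exact and $M$ is CM, then $J\sim\sigma^*M$.
\end{lemma}
\begin{proof}
Since $M$ is free over $A$, the module $S\otimes_AM$ is free over $S$. The kernel of the multiplication map $S\otimes_AM\to M$ consists of the elements $u\otimes z-1\otimes uz$ with $z\in M$. Multiplying such an element by $u$ replaces $z$ by $-uz$, so the kernel is $\sigma^*M$. Now apply Schanuel's lemma.
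\end{proof}

Applied to \eqref{syzygy sequence}, this gives $\widehat\cJ_i\sim\sigma^*\widehat\cG_i$. Hence $\widehat X^+=\Bl(\sigma^*\widehat\cG_I)$ is the pullback of $\widehat X=\Bl(\widehat\cG_I)$ along $\sigma$. Put $\cM_i:=(g^+)^\sharp\cJ_i$. Then for each $y$ we have an isomorphism
\begin{equation}\label{local model}
\tau\colon\widehat X^+\xrightarrow{\ \cong\ }\widehat X\ \text{ lying over }\sigma,\qquad\text{with }\ \widehat\cM_i\sim\tau^*\widehat\cN_i^*\ \text{ for all }i\in I.
\end{equation}

\begin{prop}\label{key}
With notation as above, the following hold.
\begin{enumerate}
\item $X^+\to\Spec R$ satisfies \ref{crepant}, and $g^+$ is the contraction of the curves $C_i^+:=\tau^{-1}(C_i)$ with $i\in I$. Repeating the construction with $g^+$ in place of $g$ returns $X$.
\item Let $\cN_i^+$ be the summand of $\cV_{X^+}$ corresponding to $C_i^+$. Then $g^+_*\cN_i^+\cong g_*\cK_i$ for all $i\in I$. Consequently $g^+_*\cV_{X^+}\cong g_*\cT$.
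\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{local model}, $X^+$ is Gorenstein and terminal, $g^+$ is crepant, $\bR g^+_*\cO_{X^+}=\cO_Y$, and $g^+$ has the same fibres as $g$ over closed points. In particular the closed fibre of $X^+\to\Spec R$ has dimension one, which bounds the dimension of the other fibres. This proves the first statement. The second follows from \eqref{local model}, as $\sigma^2=1$.\\
(2) By \eqref{local model}, $\cM_i$ is a vector bundle with $R^1g^+_*(\cM_i^*)=0$, and $\deg(\cM_i|_{C_j^+})=\delta_{ij}$ for $j\in I$. By adjunction and \ref{duality}(1),
\[
g^+_*(\cM_i^*)=\cJ_i^*=g_*\cK_i.
\]
We claim that $\cM_i^*$ is projective. Since $H^1(\cK_i)=0$, applying \ref{descent}(1) to $g$ and then to $g^+$ shows that $H^1(\cM_i^*)=0$. Further,
\[
\Ext^1_Y(\cV_Y^*,\cJ_i)=\Ext^1_X(\cP^*,\cK_i^*)=0.
\]
So $\cJ_i$ corresponds to a module under the equivalence defined by the tilting bundle $\cV_Y^*$, and is therefore a quotient of a sum of copies of $\cV_Y^*$. Hence $\cJ_i$ is globally generated, and so is $\cM_i$. This proves the claim.

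By \ref{VdB thm}(2) and \ref{descent}(2), the degrees of $\cM_i$ now force $\cM_i^*\cong\cN_i^+\oplus(g^+)^*\cQ$ for some $\cQ\in\add\cV_Y$. Then $\cQ$ is a summand of $g_*\cK_i$, so $g^*\cQ$ is a summand of $g^\sharp g_*\cK_i=\cK_i$. By \ref{exchange}(3), $\cQ=0$. Finally, the remaining summands of $\cV_{X^+}$ and of $\cT$ are the pullbacks of $\cV_Y$, and both push down to $\cV_Y$.
\end{proof}

\subsection{The Fibre Product}
Put $W:=X\times_YX^+$, with projections $p\colon W\to X$ and $q\colon W\to X^+$.

\begin{lemma}\label{fibre product}
If $\cE$ is a projective bundle on $X^+$, then $R^1p_*q^*\cE=0$, and the base change map induces an isomorphism $g^\sharp g^+_*\cE\cong p_*q^*\cE$.
\end{lemma}
\begin{proof}
Take affine open sets $\Spec B'\subset X$ over $\Spec B\subset Y$, and let $V\subset X^+$ be the preimage of $\Spec B$. Then $H^1(V,\cE)=0$ by \ref{descent}(1), and the sections of $R^kp_*q^*\cE$ over $\Spec B'$ are $H^k(V,B'\otimes_B\cE)$. Choose a presentation $F_1\to F_0\to B'\to0$ by free $B$-modules. Both the target and the kernel of the surjection $F_0\otimes_B\cE\to B'\otimes_B\cE$ are quotients of sums of copies of $\cE$, so by \eqref{vanishing} neither has any $H^1$. For the target, this says that $R^1p_*q^*\cE=0$. For the kernel, it implies that the composite
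\[
F_0\otimes_BH^0(V,\cE)\to B'\otimes_BH^0(V,\cE)\to H^0(V,B'\otimes_B\cE)
\]
is surjective. So the base change map $g^*g^+_*\cE\to p_*q^*\cE$ is surjective.

This map is generically bijective, so it remains to see that its target is torsion-free. The case $\cE=\cO_{X^+}$ shows that $p_*\cO_W=\cO_X$. In general $\cE^*$ is globally generated, so there is a locally split injection $\cE\to\cO_{X^+}^{\oplus m}$. It remains injective on $W$, and so $p_*q^*\cE\subseteq\cO_X^{\oplus m}$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
(1) By \ref{contraction} $g$ is small, and hence by \eqref{local model} so is $g^+$. By \ref{key}(2), the bundles $\cK_i$ and $\cN_i^+$ agree away from the exceptional curves. By \eqref{exchange sequence}, it follows that the transform of $\det\cN_i^*$ is $\det\cN_i^+$, up to a line bundle from $Y$. The $\det\cN_i^*$ with $i\in I$ generate $\Pic X/g^*\Pic Y$. So every Cartier divisor $D$ on $X$ has Cartier transform $D^+$, and $D^+\cdot C_i^+=-D\cdot C_i$ for all $i\in I$. Thus $g^+$ is the flop.\\
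(2) Take global sections in \ref{key}(2), and use \ref{exchange}(2) and \ref{duality}(2).\\
(3) By \ref{fibre product}, \ref{key}(2) and \ref{exchange}(1),
\[
\sF(\cV_{X^+})=p_*q^*\cV_{X^+}\cong g^\sharp g^+_*\cV_{X^+}\cong g^\sharp g_*\cT=\cT.
\]
At the generic point this is the isomorphism used in (2), so it commutes with the action of $\Gamma$. Let $Q$ be a bounded above complex of finitely generated projective $\Gamma$-modules. Then, naturally in $Q$,
\[
(\Psi_X\circ\sF\circ\Psi_{X^+}^{-1})(Q)\cong\Psi_X\bigl(\sF(\cV_{X^+}\otimes_\Gamma Q)\bigr)\cong\Psi_X(\cT\otimes_\Gamma Q)\cong T_I\otimes_\Gamma Q.
\]
Here each functor is computed term by term. For $\bL q^*$ this is because the terms are vector bundles. For $\bR p_*$ and $\Psi_X$ it is because they have finite cohomological dimension, and the terms are acyclic by \ref{fibre product} and \ref{exchange}(2). Thus $\Psi_X\circ\sF\circ\Psi_{X^+}^{-1}\cong\Phi_I^{-1}$. In particular $\sF$ preserves boundedness, and is an equivalence.
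\end{proof}

\subsection{Single Curves}
For $I=\{i\}$, the question of whether mutation changes $N$ is now the question of whether $X^+$ differs from $X$.

\begin{thm}\label{single}
In the setup of \ref{crepant}, let $I=\{i\}$.
\begin{enumerate}
\item If $C_i$ flops, then $\nu_iN\ncong N$.
\item Suppose that $C_i$ does not flop. If $X$ is $\QQ$-factorial, or if $\pd_\Lambda\Lambda_i<\infty$, then $X^+\cong X$ over $Y$, and so $\nu_iN\cong N$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By \ref{blowup} and \ref{main}(2), $X=\Bl(N^*)$ and $X^+=\Bl((\nu_iN)^*)$. These are not isomorphic over $R$, since the flop $X\dashrightarrow X^+$ is not an isomorphism.\\
(2) Both $X$ and $X^+$ are crepant over $Y$ and regular in codimension two. So over a non-closed point $\eta\in Y$, each is the minimal resolution of $\Spec\cO_{Y,\eta}$. Hence $X\setminus C_i=X^+\setminus C_i^+$. Let $D$ be the transform on $X$ of the $g^+$-ample divisor $-c_1(\cN_i^+)$.

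It suffices to show that $D$ is $\QQ$-Cartier. Indeed, a positive multiple of $D$ is then equal, modulo $g^*\Pic Y$, to $k$ times the $g$-ample class $-c_1(\cN_i)$. As $g$ is not small, it has a one-dimensional fibre over some non-closed point, and $D$ is ample on that fibre. So $k>0$ and $D$ is $g$-ample, which gives
\[
X=\Proj_Y\bigoplus_{m\geq0}g_*\cO_X(mD)=X^+.
\]
This settles the case where $X$ is $\QQ$-factorial.

Suppose instead that $\pd_\Lambda\Lambda_i<\infty$. By \ref{key}, the sequence \eqref{exchange sequence} for $X^+$ has the form
\[
0\to\cN_i^+\to(g^+)^*\cW\to\cK'\to0,\qquad\cW\in\add\cV_Y,\quad g^+_*\cK'\cong g_*\cN_i.
\]
Since $\Ext^1((g^+)^*\cV_Y,\cN_i^+)=0$, the induced map $\cW\to g_*\cN_i$ is a right $(\add\cV_Y)$-approximation. So its adjoint $\alpha\colon g^*\cW\to\cN_i$ is a right $(\add\cP)$-approximation. Let $\cR:=\Ker\alpha$. Away from $C_i$, the sheaves $\cR$ and $\cN_i^+$ are saturated subsheaves of $g^*\cW$ with the same generic fibre, so $c_1(\cR)=-D$.

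Now $H^0(\alpha)$ is surjective and $H^1(g^*\cW)=0$, so $H^1(\cR)=0$. By \eqref{vanishing} it follows that $H^1(\cV_X^*\otimes\cR)=0$. Thus $\Psi_X(\cR)$ is a module, and there is an exact sequence
\[
0\to\Psi_X(\cR)\to\Hom_X(\cV_X,g^*\cW)\to\Hom_X(\cV_X,\cN_i)\to\Lambda_i\to0.
\]
The middle two terms are projective, so $\Psi_X(\cR)$ has finite projective dimension. Therefore $\cR$ has a finite resolution by vector bundles, and $D$ is Cartier.
\end{proof}

In the situation of \ref{single}(2), it follows from \ref{main}(3) that $\Phi_i^{-1}$ corresponds to the autoequivalence of $\Db(\coh X)$ with kernel $\cO_{X\times_YX}$. The extra hypothesis in \ref{single}(2) cannot be dropped.

\begin{example}\label{example}
Let $R=\CC[[u,v,x,y]]/(uv-x^2y)$, and let $X$ be the blowup of the ideal $(u,x)$. Then $X$ is crepant and its only singularity is a node. There is one curve above the origin, and $f$ contracts a divisor onto the $y$-axis, so this curve does not flop. Here $N_1^*\cong(u,x)$, whose class generates $\Cl(R)\cong\ZZ$. Its syzygy $J_1$ has rank one and the opposite class, so $\nu_1N\ncong N$.
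\end{example}

\end{document}
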